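\documentclass[a4paper,11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}

\newcommand{\Z}{\mathrm{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Out}{\operatorname{Out}}

\title{Projective characters of equal degree}
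\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $N$ be a normal subgroup of a finite group $G$ and let $\theta\in\Irr(N)$ be $G$-invariant. Humphreys conjectured that $G/N$ is solvable if all irreducible characters of $G$ over $\theta$ have the same degree $d\theta(1)$. We disprove this: every finite group $H$ occurs as a quotient of such a $G/N$, with $d=|H|$. On the other hand, we prove the conjecture whenever $d$ has at most two prime divisors, and this number of primes is best possible. We also show that the socle of $G/N$ is abelian for every $d$.
\end{abstract}

\section{Introduction}

Let $(G,N,\theta)$ be a character triple, that is, $N$ is a normal subgroup of the finite group $G$ and $\theta\in\Irr(N)$ is $G$-invariant. A famous theorem of Howlett and Isaacs~\cite{HI} states that $G/N$ is solvable if only one irreducible character of $G$ lies over $\theta$. Let us call the triple \emph{uniform of degree $d$} if $\chi(1)=d\theta(1)$ for all $\chi\in\Irr(G|\theta)$. Equivalently, the associated twisted group algebra of $G/N$ is a direct sum of copies of $\CC^{d\times d}$. A conjecture going back to Humphreys, recorded as \cite[Conjecture~11.1]{NavProb}, predicts that $G/N$ is solvable for every uniform triple. Higgs proved this when $d$ is a prime power~\cite{Higgs1} and when $d$ is odd~\cite{Higgs2} (see also Moret\'o~\cite{Moreto}). Extending work of Higgs, Navarro and Rizo~\cite{NR} settled the case where the characters over $\theta$ are permuted transitively by automorphisms.

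A related result is a theorem of Rossi and Sambale~\cite{RS}. They showed that for an irreducible character $\chi$ of a $p$-solvable group, the restriction to a Sylow $p$-subgroup is a sum of characters induced from subgroups of index $\chi(1)_p$. So the $p$-part of the degree is the index of an inducing subgroup. In our construction we prescribe the inducing subgroup, one prime at a time. This fixes the degree and puts no restriction on the composition factors.

\begin{Thm}\label{main}
For every finite group $H$ there is a uniform triple $(G,Z,\lambda)$ of degree $|H|$ such that $G=A\rtimes H$ with $A$ abelian and $Z\le A\cap\Z(G)$. If $H$ is perfect, then $G$ can be chosen perfect. In particular, Humphreys' conjecture is false.
\end{Thm}

\begin{Cor}\label{cordeg}
If $d$ is divisible by the order of a non-abelian simple group, then there is a uniform triple $(G,N,\theta)$ of degree $d$ with $G/N$ non-solvable.
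\end{Cor}

The proof of Theorem~\ref{main} is elementary. Most of the paper is concerned with what survives of the conjecture, and here we use the classification of finite simple groups. First, the abelian normal subgroup in Theorem~\ref{main} cannot be avoided.

\begin{Thm}\label{socle}
If $(G,N,\theta)$ is uniform, then every minimal normal subgroup of $G/N$ is abelian.
\end{Thm}

Second, Higgs' theorem extends from one prime to two.

\begin{Thm}\label{two}
If $(G,N,\theta)$ is uniform of degree $d$ and $d$ has at most two prime divisors, then $G/N$ is solvable.
\end{Thm}

By Corollary~\ref{cordeg} with $d=60$, two primes cannot be replaced by three. It is also not enough to assume that the degrees involve only two primes, since the faithful irreducible characters of $\SL(2,5)$ have degrees $2$, $4$ and $6$. These results suggest that the converse of Corollary~\ref{cordeg} holds.

\begin{Con}\label{con}
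Let $(G,N,\theta)$ be uniform of degree $d$. If $d$ is not divisible by the order of a non-abelian simple group, then $G/N$ is solvable.
\end{Con}

We do not prove Conjecture~\ref{con} in general. The smallest degrees left open are $30$ and $42$.

Theorems~\ref{main} and~\ref{socle} are proved in Section~\ref{proofs}. In Section~\ref{evidence} we analyze a minimal counterexample to Conjecture~\ref{con} and deduce Theorem~\ref{two}. As in \cite{HI}, this leads to subgroups of prime power index and to the group $\PSL(2,7)$. To exclude that group we use Clifford reduction combined with the factorization of characters into special factors, which also appears in \cite{RS}.

\section{Proofs}\label{proofs}

We follow \cite{Isaacs} for ordinary characters and \cite{Navarro} for Brauer characters. The stabilizer of $\xi$ in $G$ is $G_\xi$. An isomorphism of character triples preserves the group $G/N$ and the ratios $\chi(1)/\theta(1)$. By \cite[Theorem~11.28]{Isaacs} we may therefore always pass to a triple $(G,Z,\lambda)$ with $Z\le\Z(G)$ and $\lambda$ faithful. Restrictions of $\lambda$ are again denoted by $\lambda$.

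\begin{Lem}\label{basic}
Let $(G,N,\theta)$ be uniform of degree $d$.
\begin{enumerate}[(a)]
\item If $N\le U\le G$ and $\psi\in\Irr(U|\theta)$, then $d\theta(1)$ divides $|G:U|\psi(1)$.
\item If $N\le M\unlhd G$ and $\xi\in\Irr(M|\theta)$, then $(G_\xi,M,\xi)$ is uniform, and its degree $d'$ satisfies $d=d'\,|G:G_\xi|\,\xi(1)/\theta(1)$.
\end{enumerate}
\end{Lem}
\begin{proof}
All constituents of $\psi^G$ lie over $\theta$, which gives (a). Part (b) is the Clifford correspondence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $H\ne1$. Let $n$ be the product of the distinct prime divisors of $|H|$. Regard the group ring $B:=(\ZZ/n\ZZ)H$ as a left $H$-module and put $z:=\sum_{h\in H}h$. Since $n$ divides $|H|$, the element $z$ lies in the augmentation ideal $I$. Let $A:=I$ if $H$ is perfect, and $A:=B$ otherwise. Set $G:=A\rtimes H$. Then $Z:=\langle z\rangle$ is a central subgroup of order $n$. Choose a faithful $\lambda\in\Irr(Z)$. If $H$ is perfect, then $I/I^2\cong H/H'\otimes\ZZ/n\ZZ=0$. In that case $[A,H]=A$ and $G$ is perfect.

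Let $x\in H$ have prime order $p$, and let $Y$ be a right transversal of $\langle x\rangle$ in $H$. Put
\[v:=\frac{n}{p}\sum_{y\in Y}\sum_{i=0}^{p-1}i\,x^iy\in B.\]
The coefficients of $v$ add up to $n|H|(p-1)/(2p)$. This is a multiple of $n$ if $p$ is odd or $4$ divides $|H|$. A perfect group of even order has order divisible by $4$, so $v\in A$ in all cases. From $(1-x)\sum_{i=0}^{p-1}ix^i=\sum_{i=0}^{p-1}x^i-p$ we get
\[(1-x)v=\frac{n}{p}\,z.\]
An $x$-invariant linear character of $A$ is trivial on $(1-x)v$, whereas $\lambda$ is non-trivial on $\frac npz$. Hence $x$ fixes no member of $\Irr(A|\lambda)$.

Now let $\chi\in\Irr(G|\lambda)$ and $P\in\Syl_p(H)$. We have shown that $P$ acts semiregularly on $\Irr(A|\lambda)$. Therefore $\chi_{AP}$ is a sum of characters induced from $A$, and $|P|$ divides $\chi(1)$. This holds for every $p$, so $|H|$ divides $\chi(1)$. Since $A$ is abelian, we also have $\chi(1)\le|G:A|=|H|$. Thus $\chi(1)=|H|$.
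\end{proof}

\begin{proof}[Proof of Corollary~\ref{cordeg}]
Let $S$ be a non-abelian simple group whose order divides $d$, and apply Theorem~\ref{main} to $H=S\times C_{d/|S|}$.
\end{proof}

For Theorem~\ref{socle} we need a fact about quasisimple groups.

\begin{Prop}\label{quasi}
Let $L$ be quasisimple with $\Z(L)\ne1$ and $L\not\cong6.A_6$. Let $S:=L/\Z(L)$ and let $\lambda\in\Irr(\Z(L))$ be faithful. Then there are $\eta\in\Irr(L|\lambda)$ and a prime divisor $t$ of $\eta(1)$ such that $t\nmid|\Z(L)||\Out(S)|$.
\end{Prop}
\begin{proof}
We go through the covering groups of the simple groups (see \cite[Section~6.1]{GLS}).

\textbf{Case 1:} $L$ is a quotient of $\bG^F$, where $\bG$ is a simple, simply connected algebraic group in characteristic $p$ and $F$ is a Frobenius endomorphism defining an $\FF_q$-structure, $q=p^f$.\\
Every prime divisor of $|\Z(L)||\Out(S)|$ divides $6f|\Z(\bG)|$.

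If $L=\SL(2,q)$, then $q\ge5$ is odd, $|\Out(S)|=2f$, and there are faithful characters of degrees $q-1$ and $q+1$. For $f=1$ let $t$ be any odd prime divisor of $q^2-1$. For $f>1$ let $t$ be a primitive prime divisor of $p^{2f}-1$.

Now let $\bG$ have rank at least $2$. Inflate $\lambda$ to $\Z(\bG^F)$ and extend it to a character $\vartheta$ of a maximally split torus $\bT^F$. Let $\eta$ be a constituent of the Harish-Chandra induced character $R_\bT^\bG(\vartheta)$. Then $\eta$ lies over $\lambda$. By duality, $\vartheta$ corresponds to an element $g\ne1$ in a maximally split torus of the adjoint dual group $\bG^{*F}$. So $\bC:=\C_{\bG^*}(g)^\circ$ is a proper subgroup of $\bG^*$. By the Jordan decomposition of characters, $|\bG^{*F}:\C_{\bG^*}(g)^F|_{p'}$ divides $\eta(1)$. Moreover, $|\C_{\bG^*}(g):\bC|$ divides $|\Z(\bG)|$. See \cite[Chapter~13]{DM} for both facts.

Since $\bC$ contains a maximally split torus, we have $|\bC^F|_{p'}=\prod_i(q^{d_i}-\epsilon_i)$. Here the $d_i$ are the degrees of a proper $F$-stable reflection subgroup $W_\bC$ of the Weyl group, $\epsilon_i=\pm1$, and all $\epsilon_i=1$ if $\bG^F$ is untwisted. As $\Z(\bG^F)\ne1$, the following list covers all types. In each we choose $e\ge3$ such that the cyclotomic polynomial $\Phi_e$ divides the order polynomial of $\bG^*$, but not that of $\bC$.
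\begin{itemize}
\item For untwisted groups, $e$ is the Coxeter number. All $d_i$ are smaller than $e$.
\item For ${}^2A_{m-1}$ with $m$ odd, $e=2m$. All $d_i$ are smaller than $m$.
\item For ${}^2A_{m-1}$ with $m$ even, $e=2m-2$. If some $d_i=m-1$, then $W_\bC$ is a point stabilizer in $S_m$. This is impossible, because $F$ acts as conjugation by a fixed-point-free involution.
\item For ${}^2D_m$, $e=2m$. The only factor with $\epsilon_i=-1$ is $q^k+1$ for some $k<m$, and all $d_i<2m$.
\item For ${}^2E_6$, $e=18$. All $d_i$ are at most $8$.
\end{itemize}
Thus $\Phi_e(q)$ divides $|\bG^{*F}:\bC^F|$. The pair $(q,e)=(2,6)$ does not occur, since $\bG^F$ is quasisimple with non-trivial center. If $(q,e)=(4,3)$, then $\bG^F=\SL(3,4)$ and we take $t=7$. Otherwise Zsigmondy's theorem provides a primitive prime divisor $t$ of $p^{fe}-1$. Then $t$ divides $\Phi_e(q)$ and $t\equiv1\pmod{fe}$. Hence $t\nmid6f|\Z(\bG)|$, and $t$ divides $\eta(1)$.

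\textbf{Case 2:} $L=2.A_m$ with $m\ge7$.\\
The spin characters of $S_m$ labeled by $(m-1,1)$ and $(m-2,2)$ have degrees $m-2$ and $(m-1)(m-4)$, up to powers of $2$ (see \cite[Theorem~10.7]{HH}). Let $t$ be an odd prime divisor of $(m-1)(m-2)$.

\textbf{Case 3:} $L$ is one of the finitely many remaining groups.\\
Then $S$ is sporadic, $A_7$, or of Lie type with exceptional Schur multiplier, and $|\Z(L)||\Out(S)|$ is a $\{2,3\}$-number. The known character tables \cite{Atlas,CTblLib} contain a character over $\lambda$ whose degree has a prime divisor $t\ge5$. The only exception is $6.A_6$, where the degrees over $\lambda$ are $6,6,12,12$.
\end{proof}

For the rest of this section, let $Z\le\Z(G)$, let $\lambda\in\Irr(Z)$ be faithful, and let $M/Z=S_1\times\dots\times S_n$ be a non-abelian minimal normal subgroup of $G/Z$ with simple factors $S_i$. Let $L_i$ be the derived subgroup of the preimage of $S_i$. The $L_i$ are quasisimple and conjugate in $G$, and $\Z(L_i)=L_i\cap Z$. They commute pairwise by the three subgroups lemma. So $M=ZL_1\cdots L_n$ is a central product, and the members of $\Irr(M|\lambda)$ correspond to the tuples $(\eta_1,\dots,\eta_n)$ with $\eta_i\in\Irr(L_i|\lambda)$.

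\begin{Lem}\label{inner}
Let $M\le U\le G$, and assume that $\N_U(L_i)$ induces only inner automorphisms on $L_i$ for every $i$. Then there is a subgroup $X$ with $U=MX$ and $M\cap X=Z$ such that the following holds.
\begin{enumerate}[(a)]
\item If $\theta\in\Irr(M|\lambda)$ is $U$-invariant, then the degrees of the characters in $\Irr(U|\theta)$ are the numbers $\theta(1)\psi(1)$ with $\psi\in\Irr(X|\lambda)$.
\item For every $\eta\in\Irr(L_1|\lambda)$ there is a $U$-invariant $\theta\in\Irr(M|\lambda)$ of degree $\eta(1)^n$.
\end{enumerate}
\end{Lem}
\begin{proof}
For each $j$, let $j^*$ be the least index such that $L_{j^*}$ is $U$-conjugate to $L_j$. Choose $u_j\in U$ with $L_{j^*}^{u_j}=L_j$. Let $X$ consist of all $x\in U$ such that $u_jxu_k^{-1}$ centralizes $L_{j^*}$ whenever $L_j^x=L_k$. Then $X$ is a subgroup with $M\cap X=Z$. By hypothesis, every element of $U$ can be moved into $X$ by multiplying it with an element of $L_1\cdots L_n$. Thus $U=MX$.

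Identify $L_j$ with $L_{j^*}$ by means of $u_j$. Then $X$ acts on the external direct product $D:=L_1\times\dots\times L_n$ by permuting the coordinates. The group $U$ is the quotient of $D\rtimes X$ by the subgroup of all $(z_1,\dots,z_n)z$ with $z_i\in\Z(L_i)$, $z\in Z$ and $z_1\cdots z_nz=1$.

A character $\theta\in\Irr(M|\lambda)$ is $U$-invariant if and only if its tuple satisfies $\eta_j=\eta_{j^*}$ for all $j$. Choosing every $\eta_{j^*}$ to be a $G$-conjugate of $\eta$, we obtain (b). If $\theta$ is $U$-invariant, then $\eta_1\times\dots\times\eta_n$ extends to a character $\tilde\theta$ of $D\rtimes X$, where $X$ permutes the tensor factors. By Gallagher's theorem, the irreducible characters of $D\rtimes X$ over $\eta_1\times\dots\times\eta_n$ are the products $\tilde\theta\psi$ with $\psi\in\Irr(X)$. Such a product is inflated from $\Irr(U|\theta)$ precisely when $\psi$ lies over $\lambda$. This proves (a).
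\end{proof}

\begin{proof}[Proof of Theorem~\ref{socle}]
Suppose that $(G,Z,\lambda)$ is uniform of degree $d$ and that $M$ is as above. Put $L:=L_1$.

Assume first that $\Z(L)=1$, so that $M=Z\times M'$. By \cite[Theorems~2--4 and Lemma~5]{BCLP}, some non-linear irreducible character of $M/Z$ extends to a character $\psi$ of $G/Z$. Let $\chi\in\Irr(G|\lambda\times1_{M'})$. By Gallagher's theorem, $\psi\chi\in\Irr(G|\lambda)$. This is impossible, since $\psi(1)\chi(1)>\chi(1)$.

Next assume that $\Z(L)\ne1$ and $L\not\cong6.A_6$. Take $\eta$ and $t$ from Proposition~\ref{quasi}. Let $Q\in\Syl_t(L)$. The character $(\lambda\times1_Q)^L$ has $t'$-degree, so there is also some $\eta'\in\Irr(L|\lambda)$ of $t'$-degree. Let $U/M\in\Syl_t(G/M)$. Since $t\nmid|\Out(S_1)|$, Lemma~\ref{inner} applies. It yields $X$ and $U$-invariant characters $\theta,\theta'$ of degrees $\eta(1)^n$ and $\eta'(1)^n$. As $X/Z$ is a $t$-group, the degrees in $\Irr(X|\lambda)$ are powers of $t$. Let $m$ be the smallest one.

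By Lemma~\ref{basic}(a), $d$ divides $|G:U|\theta'(1)m$. Hence $d_t\le m$. On the other hand, let $\xi\in\Irr(G_\theta|\theta)$. Every constituent of $\xi_U$ lies over $\theta$, so its degree is divisible by $tm$. Thus $tm$ divides $\xi^G(1)=d$, a contradiction.

Finally let $L\cong6.A_6$, and let $\eta\in\Irr(L|\lambda)$ have degree $12$. Only inner automorphisms fix $\eta$. Indeed, $\eta$ separates the two classes of elements of order $5$, so an automorphism fixing $\eta$ comes from $\PGL(2,9)$. The outer automorphisms in $\PGL(2,9)$ invert the central subgroup of order $3$ (see \cite{Atlas}). Let $\theta\in\Irr(M|\lambda)$ correspond to a tuple of $G$-conjugates of $\eta$. Then Lemma~\ref{inner} applies to $U:=G_\theta$, and $d=|G:U|12^n\psi(1)$ for $\psi\in\Irr(X|\lambda)$. There is also a $U$-invariant character of degree $6^n$ in $\Irr(M|\lambda)$. By Lemma~\ref{basic}(a), $d$ divides $|G:U|6^n\psi(1)$. This is the final contradiction.
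\end{proof}

\section{Evidence for Conjecture~\ref{con}}\label{evidence}

Let $M/N$ be an abelian chief factor of $G$ whose order is a power of the prime $r$, and let $\theta\in\Irr(N)$ be $G$-invariant. Put $\Omega:=\Irr(M|\theta)$ and $V:=\Irr(M/N)$. If $|\Omega|>1$, then $\theta$ extends to $M$ and $V$ acts regularly on $\Omega$ by multiplication (see \cite[Problem~6.12 and Corollary~6.17]{Isaacs}). So $\Omega$ is an affine space over $\FF_r$. The group $G$ acts on it by affine maps, and the linear part of this action is the irreducible module $V$. We collect some standard properties of such actions.

\begin{Lem}\label{affine}
In this situation, assume that $|\Omega|>1$.
\begin{enumerate}[(a)]
\item A subgroup of $G$ with an orbit of $r'$-length on $\Omega$ has a fixed point.
\item If a solvable subgroup $K\unlhd G$ acts non-trivially on $\Omega$, then $G=G_\omega K$ for some $\omega\in\Omega$.
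\item Let $S$ be a non-abelian simple subgroup of the permutation group induced by $G$ on $\Omega$. Then $S$ is faithful on $V$. Let $U\le S$, let $p\ne r$ be a prime divisor of $|U|$, and let $P\in\Syl_p(U)$. If all $U$-orbits on $\Omega$ have $p'$-length, then $P$ embeds in $\SL([V,P])$ and
\[r^2\le|[V,P]|\le|U:\N_U(P)|.\]
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Take the barycenter of the orbit.

(b) Let $A$ be a minimal normal subgroup of the permutation group induced by $G$, contained in the image of $K$. If $A$ is an $r$-group, then it centralizes $V$. So $A$ consists of translations, and it is transitive because $V$ is irreducible. Otherwise $A$ is an $r'$-group. By (a), its fixed points form a non-empty proper affine subspace. This subspace is $G$-invariant, so it is a single point. In both cases the claim follows.

(c) The translations form an abelian normal subgroup of the affine group, so $S$ is faithful on $V$. Since $S$ is perfect and $V=\C_V(P)\oplus[V,P]$, the group $P$ embeds in $\SL([V,P])$. In particular, $\dim[V,P]\ge2$. Every point of $\Omega$ is fixed by some Sylow $p$-subgroup of $U$, and each of these subgroups fixes $|\C_V(P)|$ points. Hence $|V|\le|U:\N_U(P)||\C_V(P)|$.
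\end{proof}

The next result applies to a counterexample with $|G:Z|$ minimal, either to Conjecture~\ref{con} or to Theorem~\ref{two}.

\begin{Prop}\label{minimal}
Let $(G,Z,\lambda)$ be uniform of degree $d$, where $Z\le\Z(G)$ and $G$ is non-solvable. Assume that $G_1/N_1$ is solvable for every uniform triple $(G_1,N_1,\theta_1)$ of degree dividing $d$ with $|G_1:N_1|<|G:Z|$. Let $M/Z$ be a minimal normal subgroup of $G/Z$ and put $\Omega:=\Irr(M|\lambda)$. Then:
\begin{enumerate}[(a)]
\item $M/Z$ is an abelian $r$-group for some prime $r$, and $G_\omega$ is solvable for all $\omega\in\Omega$.
\item $\Omega$ is an affine space consisting of linear characters.
\item The kernel of the action of $G$ on $\Omega$ is the solvable radical $R$ of $G$.
\item The length of every $G$-orbit on $\Omega$ is a multiple of $r$ and a divisor of $d$.
\end{enumerate}
\end{Prop}
\begin{proof}
Part (a) follows from Theorem~\ref{socle} and Lemma~\ref{basic}(b). In particular, $G$ has no fixed point on $\Omega$. So $|\Omega|>1$, and (b) holds. The kernel of the action is solvable by (a). If $R$ acted non-trivially, then $G=G_\omega R$ would be solvable by Lemma~\ref{affine}(b). This proves (c). Finally, (d) follows from Lemmas~\ref{affine}(a) and~\ref{basic}(b).
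\end{proof}

We now recall Gajendragadkar's special characters of solvable groups (see \cite{Gaj} or \cite[Chapter~2]{Isaacs2}). Let $\sigma$ be a set of primes. The degree and the determinantal order of a $\sigma$-special character are $\sigma$-numbers, and linear characters of $\sigma$-order are $\sigma$-special. Let $N\unlhd M$ and let $\alpha\in\Irr(N)$ be $\sigma$-special.
\begin{enumerate}[(S1)]
\item If $M/N$ is a $\sigma$-group, then all characters in $\Irr(M|\alpha)$ are $\sigma$-special.
\item If $M/N$ is a $\sigma'$-group and $\alpha$ is $M$-invariant, then $\alpha$ has a unique $\sigma$-special extension $\hat\alpha$ to $M$.
\item The product of a $\sigma$-special and a $\sigma'$-special character is irreducible, and it determines both factors.
\item Restriction to a Hall $\sigma$-subgroup maps the $\sigma$-special characters injectively to irreducible characters.
\end{enumerate}
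From now on, Brauer characters are taken for the prime $2$, and $\beta^0$ is the restriction of $\beta$ to the elements of odd order. If $\beta$ is $2'$-special, then by (S4) the Brauer character $\beta^0$ is irreducible and determines $\beta$. The following lemma allows us to discard the $2$-special factor of a character.

\begin{Lem}\label{discard}
Let $T$ be solvable and $N\unlhd T$. Let $\gamma,\beta\in\Irr(N)$ be $T$-invariant, where $\gamma$ is $2$-special and $\beta$ is $2'$-special. Then for every $\varphi\in\IBr(T|\beta^0)$ there is $\chi\in\Irr(T|\gamma\beta)$ with $\chi(1)_{2'}=\varphi(1)_{2'}$.
\end{Lem}
\begin{proof}
We use induction on $|T:N|$. If $T=N$, take $\chi=\gamma\beta$. Otherwise let $M/N$ be a chief factor of $T$.

Suppose that $|M:N|$ is odd. The extension $\hat\gamma$ from (S2) is $T$-invariant. By (S1), all constituents of $\beta^M$ are $2'$-special. Hence $\varphi$ lies over $\beta_1^0$ for some $2'$-special $\beta_1\in\Irr(M|\beta)$. By (S3) and (S4), $W:=T_{\beta_1}$ is also the stabilizer of $\beta_1^0$ and of $\hat\gamma\beta_1$. Write $\varphi=\mu^T$ with $\mu\in\IBr(W|\beta_1^0)$. By induction there is $\chi_1\in\Irr(W|\hat\gamma\beta_1)$ with $\chi_1(1)_{2'}=\mu(1)_{2'}$. Take $\chi=\chi_1^T$.

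Suppose that $M/N$ is a $2$-group. Now $\hat\beta$ is $T$-invariant. By Green's theorem \cite[Theorem~8.11]{Navarro}, $\hat\beta^0$ is the only irreducible Brauer character of $M$ over $\beta^0$. Let $U$ be a Hall $2'$-subgroup of $T$. By Lemma~\ref{affine}(a), $U$ fixes some $\gamma_1\in\Irr(M|\gamma)$, and $\gamma_1$ is $2$-special by (S1). So $W:=T_{\gamma_1}=T_{\gamma_1\hat\beta}$ contains $U$.

By Fong's theorems (see \cite[Chapter~10]{Navarro}), the projective indecomposable character $\Phi_\varphi$ has degree $|T|_2\varphi(1)_{2'}$ and equals $\tau^T$ for some $\tau\in\Irr(U)$. The projective character $\tau^W$ induces $\Phi_\varphi$, so $\tau^W=\Phi_\mu$ for some $\mu\in\IBr(W)$. By reciprocity, $\mu$ is a constituent of $\varphi_W$, and so $\mu$ lies over $\hat\beta^0$. Fong's degree formula gives $\mu(1)_{2'}=\tau(1)=\varphi(1)_{2'}$. By induction there is $\chi_1\in\Irr(W|\gamma_1\hat\beta)$ with $\chi_1(1)_{2'}=\mu(1)_{2'}$. Since $|T:W|$ is a power of $2$, we can take $\chi=\chi_1^T$.
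\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $(G,Z,\lambda)$ be a counterexample with $Z\le\Z(G)$ and $|G:Z|$ minimal. Let $\pi$ be the set of prime divisors of $d$. For $\chi\in\Irr(G|\lambda)$ we have $(\det\chi)_Z=\lambda^d$. So the $\pi'$-part of $\lambda$ extends to a linear character of $G$. After multiplying by the inverse of this character, we may assume that the order of $\lambda$ is a $\pi$-number.

We use the notation of Proposition~\ref{minimal} and put $V:=\Irr(M/Z)$. By part (d) of that proposition, $r\in\pi$. Thus $\pi\subseteq\{r,s\}$ for some prime $s\ne r$. Since $|\Omega|$ is a power of $r$, some orbit has length prime to $s$. Hence there is $\omega\in\Omega$ such that the solvable group $T:=G_\omega$ has $r$-power index in $G$. Note that $R\le T$.

Let $E/R=S_1\times\dots\times S_n$ be a minimal normal subgroup of $G/R$, with non-abelian simple factors $S_i$. Put $T_i:=S_i\cap T/R$. The orbit lengths of a subnormal subgroup divide those of the whole group. Therefore $|S_i:T_i|$ is a power of $r$, and all $S_i$-orbits on $\Omega$ have $\{r,s\}$-length.

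\textbf{Step 1:} $r=2$, $S_i\cong\PSL(2,7)$ and $T_i\cong C_7\rtimes C_3$.\\
Write $S:=S_i$. By Burnside's theorem, $|S|$ has a prime divisor $p\notin\{r,s\}$. Let $P\in\Syl_p(S)$ and $\nu:=|S:\N_S(P)|$. By Lemma~\ref{affine}(c), $P$ embeds in $\SL([V,P])$ and $r^2\le|[V,P]|\le\nu$.

By Guralnick's classification~\cite{Gur}, a non-abelian simple group with a solvable subgroup of $r$-power index is one of the following: $\PSL(3,2)$ with $r=7$; $\PSL(3,3)$ with $r=13$; or $\PSL(2,q)$ with $q+1$ a power of $r$, the subgroup being a Borel subgroup. In the last case, $r=q+1$, or $(q,r)=(8,3)$, or $r=2$ and $q$ is a Mersenne prime. We check these in turn.
\begin{itemize}
\item If $S=\PSL(3,2)$ and $r=7$, then $\nu\le28<r^2$.
\item Let $S=\PSL(3,3)$ and $r=13$. For $p=3$ we have $\nu=52<r^2$. For $p=2$, the semidihedral group $P$ does not embed in $\SL(2,13)$. So $|[V,P]|\ge13^3>351=\nu$.
\item If $S=\PSL(2,q)$ and $r=q+1$, then $\nu\le q(q+1)/2<r^2$.
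\item Let $S=\PSL(2,8)$ and $r=3$. For $p=2$ we have $|[V,P]|\ge3^3>9=\nu$. For $p=7$ we have $|[V,P]|\ge3^6>36=\nu$.
\item Let $S=\PSL(2,q)$ with $q=2^a-1\ge31$ and $r=2$. Then $T_i$ is a Frobenius group with kernel $Q\cong C_q$ and a complement $C$ of odd order $(q-1)/2$. So $[V,Q]$ is a non-zero free $\FF_2C$-module. We may assume that $P=Q$ or $P\le C$. In both cases $\dim[V,P]\ge\frac23|C|=(q-1)/3\ge2a$, whereas $\nu\le q(q+1)/2<2^{2a}$.
\end{itemize}
Only $q=7$ with $r=2$ remains, as claimed. In particular, $s$ is odd. Since $T_i$ is self-normalizing in $S_i$, we also get $(T\cap E)/R=T_1\times\dots\times T_n$.

\textbf{Step 2:} Removing the solvable radical.\\
Call a triple $(X,N,\xi)$ \emph{admissible} if the following conditions hold:
\begin{itemize}
\item $X\le G$ and $E\le XR$;
\item $N\unlhd X$, $N\le R$, and $\xi\in\Irr(N)$ is $s$-special and $X$-invariant;
\item there is a power $f$ of $s$ such that $\varphi(1)_{2'}=f$ for all $\varphi\in\IBr(T\cap X|\xi^0)$.
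\end{itemize}
Write $\omega=\gamma\beta$, where $\gamma$ has $2$-power order and $\beta$ has odd order. As $M/Z$ is a $2$-group, $\beta$ is the unique extension of odd order of the $s$-part of $\lambda$. So $\beta$ is $s$-special and $G$-invariant. All characters in $\Irr(T|\omega)$ have degree $d/|G:T|$. By Lemma~\ref{discard}, $(G,M,\beta)$ is admissible with $f=d_s$.

Choose an admissible triple $(X,N,\xi)$ with $|R\cap X:N|$ minimal. Put
\[Y:=T\cap X,\qquad R_1:=R\cap X,\qquad E_1:=E\cap X,\qquad K:=Y\cap E_1.\]
We identify $E_1/R_1$ with $E/R$, so that $K/R_1=T_1\times\dots\times T_n$. We claim that $N=R_1$.

Suppose not, and let $M_1/N$ be a chief factor of $X$ with $M_1\le R_1$. If $M_1/N$ is not an $s$-group, then $(X,M_1,\hat\xi)$ is admissible by (S2), contrary to minimality. So $M_1/N$ is an $s$-group, and all members of $\Omega_1:=\Irr(M_1|\xi)$ are $s$-special. For $\xi_1\in\Omega_1$, the Clifford correspondence for Brauer characters gives
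\begin{equation}\label{cliff}
|Y:Y_{\xi_1}|_{2'}\,\mu(1)_{2'}=f\qquad\text{for all }\mu\in\IBr(Y_{\xi_1}|\xi_1^0).
\end{equation}
If $E\le X_{\xi_1}R$, then $(X_{\xi_1},M_1,\xi_1)$ is admissible by \eqref{cliff}, again contrary to minimality. Hence $E_1$ acts non-trivially on $\Omega_1$, while $R_1$ acts trivially by Lemma~\ref{affine}(b). So some $S_i$ acts faithfully on $\Omega_1$.

By \eqref{cliff}, all $Y$-orbits on $\Omega_1$ have $\{2,s\}$-length. The same holds for the subnormal subgroup $T_i$ of $Y/R_1$. Choose $p\in\{3,7\}$ with $p\ne s$, and let $P\in\Syl_p(T_i)$. Lemma~\ref{affine}(c) yields $s^2\le|T_i:\N_{T_i}(P)|\le7$. This is absurd, and the claim follows.

\textbf{Step 3:} The contradiction.\\
The character $\xi\in\Irr(R_1)$ has odd degree and odd determinantal order. So it extends to the preimage of a Sylow $2$-subgroup of $E_1/R_1$ by \cite[Corollary~8.16]{Isaacs}. The Schur multiplier of $E_1/R_1\cong\PSL(2,7)^n$ is a $2$-group. Hence the cohomology class associated with $\xi$ is trivial, and $\xi$ extends to $E_1$. The extension is unique because $E_1/R_1$ is perfect, so it is $X$-invariant. Restricting it to the elements of odd order in $K$, we obtain a $Y$-invariant extension $\zeta\in\IBr(K)$ of $\xi^0$.

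Let $O/R_1\cong C_7^n$ be the normal Sylow $7$-subgroup of $K/R_1$. Let $\kappa\in\Irr(O/R_1)$ be non-trivial on each of the $n$ factors. Then $Y_\kappa\cap K=O$. Put $J:=Y_\kappa K$, so that $|J:Y_\kappa|=3^n$. By the Frattini argument, the normalizer in $Y/R_1$ of a Sylow $3$-subgroup of $K/R_1$ is a complement to $O/R_1$. Therefore $\kappa$ extends to a linear character $\hat\kappa$ of $Y_\kappa/R_1$.

Choose $\mu\in\IBr(J|\zeta)$. Since $\mu_K$ is a multiple of $\zeta$ and $\zeta_O$ is irreducible, $K$ and $O$ span the same algebra in a representation affording $\mu$. So $J$ and $Y_\kappa$ also span the same algebra, and $\mu_{Y_\kappa}$ is irreducible. The product $\hat\kappa^0\mu_{Y_\kappa}$ lies over $\kappa^0\zeta_O$. By \cite[Corollary~8.20]{Navarro}, the stabilizer of $\kappa^0\zeta_O$ in $Y$ is $Y_\kappa$. Hence
\[\varphi:=(\hat\kappa^0\mu_{Y_\kappa})^Y\in\IBr(Y|\xi^0)\qquad\text{and}\qquad\varphi(1)=|Y:Y_\kappa|\,\mu(1)=3^n\mu^Y(1).\]
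All constituents of $\mu^Y$ lie over $\xi^0$, so $f$ divides $\mu^Y(1)$. Thus $3^nf$ divides $\varphi(1)$. This contradicts $\varphi(1)_{2'}=f$.
\end{proof}

\end{document}
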